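\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Recurrence criteria for selfsimilar additive processes]{Recurrence criteria for selfsimilar processes with independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{selfsimilar additive process, selfdecomposability, recurrence, transience}
\subjclass{60G18, 60G51, 60G17, 60E07.}

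\begin{abstract}
A necessary and sufficient condition is obtained for the recurrence of a selfsimilar process with independent increments in dimensions one and two. Non-degenerate processes are known to be transient in higher dimensions, so this completes the classification begun by Sato and Yamamuro. The condition is an integral test built from the generating triplet of the distribution at time $1$. No symmetry, moment or regularity condition is imposed. In the plane, recurrence is shown to be equivalent to $\int_{0+}\sqrt{\det\Sigma(\ep)}\,d\ep/(\ep\log(1/\ep))=\infty$, where $\Sigma(\ep)$ is the truncated covariance matrix. On the line, the test reduces to Kesten's integral for the driving L\'evy process if the real part of its exponent grows at least like $|z|^{2/3}$, and the power $2/3$ cannot be lowered. The processes on the line that return to the point $0$ are also characterized.
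\end{abstract}

\maketitle

\section{Introduction}

Whether a L\'evy process is recurrent can be read from its characteristic exponent near the origin, by the criteria of Chung--Fuchs type and of Spitzer type; see \cite{cf51,ps71} and \cite[Sect.~37]{sa99}. Sato \cite{sa91} replaced stationarity of the increments by selfsimilarity, and proved that the resulting processes with a given exponent are in one-to-one correspondence with the selfdecomposable distributions. The purpose of this paper is to find the recurrence criterion for these processes.

In what follows, $|x|$ and $\la z,x\ra$ are the Euclidean norm and inner product, $S^{d-1}$ is the unit sphere, and $B_\ep=\{x:|x|\le\ep\}$. Monotonicity is understood in the weak sense. A distribution is non-degenerate if no affine hyperplane carries it.

\begin{defn}
A process $\{X(t):t\ge0\}$ on $\R^d$ with c\`adl\`ag paths and independent increments is a {\it selfsimilar additive process} (Sato process) with exponent $H>0$ if $\{X(ct)\}$ and $\{c^HX(t)\}$ have the same law for each $c>0$. It is {\it transient} if $|X(t)|\to\infty$ a.s.\ as $t\to\infty$. It is {\it recurrent} if $\liminf_{t\to\infty}|X(t)-X(s)|=0$ a.s.\ for each $s\ge0$.
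\end{defn}

We write $\mu$ for the distribution of $X(1)$. Assertion (i) below is due to Sato and Yamamuro \cite{sy98}, and (ii) to Yamamuro \cite{ya00a}.

\medskip\noindent
{\bf Theorem A.} {\it {\rm(i)} A selfsimilar additive process is either recurrent or transient.

{\rm(ii)} It is transient if $d\ge3$ and $\mu$ is non-degenerate.}
\medskip

Dimensions one and two are harder. As observed in \cite{sy98}, recurrence is not expressed by the infiniteness of mean sojourn times, and so the classical method is not available. Stable $\mu$ were treated in \cite{sy00}. Sufficient conditions for transience are found in \cite{ya00a}, and for recurrence in \cite{ya00b}. Watanabe and Yamamuro \cite[Sect.~1]{wy10}, who studied the limsup behavior of these processes, recorded that the search for a criterion had not succeeded. We know of no later solution. Among related works, Maejima, Takamune and Ueda \cite{mtu} obtained a criterion for additive processes with periodically stationary increments. Watanabe \cite{wa14} determined the escape rates of the sequences $X(b^n)$, $b>1$. These sequences always tend to infinity, so they do not detect recurrence.

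The process $e^{-Hs}X(e^s)$ is a stationary process of Ornstein--Uhlenbeck type, driven by a L\'evy process $\{Z(s)\}$; see \cite{jpy}. Recurrence of $\{X(t)\}$ means that this stationary process keeps entering balls which shrink exponentially fast. We consider three problems.

\medskip\noindent
{\bf Problem 1.} (General criterion)
Let $d=1$ or $2$. Which condition on the generating triplet of $\mu$ is necessary and sufficient for recurrence?

\medskip\noindent
{\bf Problem 2.} (The plane)
Let $d=2$. Can recurrence be read directly from the L\'evy measure? Is a Gaussian part needed?

\medskip\noindent
{\bf Problem 3.} (The line)
Let $d=1$. The hitting of points by $\{Z(s)\}$ is governed by the integral of Kesten \cite{ke69} and Bretagnolle \cite{br71}. Does the growth of this integral decide the recurrence of $\{X(t)\}$? When does $\{X(t)\}$ return to the point $0$ itself?
\medskip

Sect.~2 contains the answers, in Theorems \ref{th:main}, \ref{th:plane}, \ref{th:line} and \ref{th:point}, together with examples. In Sect.~3 we collect estimates for sojourn times and small balls. The central one is Theorem \ref{th:key}. The results of Sect.~2 are proved in Sect.~4, and Theorem \ref{th:key} in Sect.~5.

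\section{Answers to three problems}

From now on $d=1$ or $2$ and $\mu$ is non-degenerate. Nothing is lost by this. If the affine hull of $\supp\mu$ misses $0$, the process is clearly transient. Otherwise we work inside that hull, and Theorem A (ii) covers the higher dimensions. The time change $t\mapsto t^{1/H}$ preserves $\mu$ and recurrence, so we take $H=1$.

We write $f\lesssim g$ if $f\le Cg$ with a constant $C$ that may depend on $\mu$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Let $(A,\nu,\gamma)$ be the generating triplet of $\mu$, that is,
\[
\widehat\mu(z)=\exp\Big(-\tfrac12\la z,Az\ra+i\la\gamma,z\ra+\int\big(e^{i\la z,x\ra}-1-i\la z,x\ra1_{\{|x|\le1\}}\big)\nu(dx)\Big).
\]
By \cite[Theorems 15.10 and 17.5]{sa99}, selfdecomposability of $\mu$ means that
\begin{equation}\label{eq:Lambda}
\nu(B)=\int\Lambda(dy)\int_0^11_B(uy)\frac{du}u
\end{equation}
for a unique L\'evy measure $\Lambda$ with $\int_{|y|>1}\log|y|\,\Lambda(dy)<\infty$. The exponent of the driving process $\{Z(s)\}$ is
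\begin{equation}\label{eq:Psi}
\Psi(z):=\la z,Az\ra-i\la\gamma,z\ra+\int\Big(1-e^{i\la z,y\ra}+\frac{i\la z,y\ra}{1\vee|y|}\Big)\Lambda(dy).
\end{equation}
We have $\widehat\mu(z)=\exp(-\int_0^1\Psi(uz)u^{-1}du)$, and hence
\begin{equation}\label{eq:incr}
Ee^{i\la z,X(t)-X(s)\ra}=\exp\Big(-\int_s^t\Psi(uz)\frac{du}u\Big),\qquad 0\le s\le t.
\end{equation}
Put
\[
Q(z):=\la z,Az\ra+\int\big(1\wedge\la z,y\ra^2\big)\Lambda(dy)=\la z,Az\ra+2\int_{|\la z,x\ra|\le1}\la z,x\ra^2\nu(dx).
\]
This function is continuous and increases along each ray. So the equation
\begin{equation}\label{eq:theta}
\theta=1+Q(z/\theta)
\end{equation}
has a unique root $\theta=\theta(z)\ge1$, and the root is continuous in $z$. Define
\begin{equation}\label{eq:J}
J(r):=\int_{|z|\le r}\re\frac1{\theta(z)+\Psi(z)}\,dz .
\end{equation}
The integrand is positive, so $J$ is increasing.

\begin{defn}
We call $\mu$ {\it two-sided} if $\mu(\{x:\la\xi,x\ra>0\})>0$ for every $\xi\in S^{d-1}$.
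\end{defn}

The following theorem answers Problem 1.

\begin{thm}\label{th:main}
The process $\{X(t)\}$ is recurrent if $\mu$ is two-sided and
\begin{equation}\label{eq:test}
\int_2^\infty\frac{dr}{rJ(r)}=\infty .
\end{equation}
In all other cases it is transient. For $d=2$, \eqref{eq:test} implies that $\mu$ is two-sided.
\end{thm}

\begin{rem}
The test involves large $|z|$, whereas the test for L\'evy processes involves small $|z|$. The term $\theta$ has the following meaning. Between times $1$ and $1+t$ the jumps are dilated by a relative amount $t$, and this averages $\Psi$ over a window of length $t|z|$. The averaging alone damps the characteristic function in a time of order $1/\theta(z)$.
\end{rem}

We turn to Problem 2. Define the truncated covariance matrix
\[
\Sigma(\ep):=A+\int_{|x|\le\ep}xx^{\top}\nu(dx).
\]

\begin{thm}\label{th:plane}
Let $d=2$. Then $\{X(t)\}$ is recurrent if and only if
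\begin{equation}\label{eq:det}
\int_0^{1/e}\frac{\sqrt{\det\Sigma(\ep)}}{\ep\log(1/\ep)}\,d\ep=\infty .
\end{equation}
\end{thm}

In particular, neither $\gamma$ nor the large jumps play any role in the plane.

\begin{cor}\label{cor:plane}
Let $d=2$.

{\rm(i)} If $\det A>0$, then $\{X(t)\}$ is recurrent.

{\rm(ii)} Let $A=0$. If $\{X(t)\}$ is recurrent, then
\[
\int_{|x|<1/e}|x|^2\log\log(1/|x|)\,\nu(dx)=\infty .
\]
The converse holds if the two eigenvalues of $\Sigma(\ep)$ are comparable as $\ep\to0$, for instance if $\mu$ is rotation invariant.
\end{cor}

\begin{ex}\label{ex:plane}
Let the coordinates of $X(1)$ be independent and without Gaussian part. Suppose that their L\'evy densities near $0$ are
\[
|x|^{-3}\big(\log(1/|x|)\big)^{-1}\big(\log\log(1/|x|)\big)^{-p_j},\qquad p_j>1,\quad j=1,2.
\]
Then $\{X(t)\}$ is recurrent if and only if $p_1+p_2\le4$. Thus there are purely non-Gaussian recurrent processes in the plane. If the first coordinate is replaced by a Gaussian one, the condition becomes $p_2\le3$.
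\end{ex}

Next we answer Problem 3. For $d=1$ the truncated Kesten integral of $\{Z(s)\}$ is
\[
J_0(r):=\int_{-r}^r\re\frac1{1+\Psi(z)}\,dz .
\]

\begin{thm}\label{th:line}
Let $d=1$.

{\rm(i)} If $\liminf_{z\to\infty}z^{-2/3}\re\Psi(z)>0$, then $J\asymp J_0$. Hence $J_0$ may replace $J$ in Theorem \ref{th:main}.

{\rm(ii)} For each $\beta\in(0,2/3)$ there is a symmetric selfdecomposable $\mu$ with $\Psi(z)\ge|z|^\beta$ such that $\{X(t)\}$ is recurrent although $\int_2^\infty(rJ_0(r))^{-1}dr<\infty$.
\end{thm}

Thus $\theta$ cannot be removed from Theorem \ref{th:main}. The function $J$ also gives the counterpart of Kesten's theorem.

\begin{thm}\label{th:point}
Let $d=1$. If $\mu$ is two-sided and $J$ is bounded, then the set $\{t>0:X(t)=0\}$ is a.s.\ unbounded. In all other cases it is a.s.\ empty.
\end{thm}

On the line we have $\nu(dx)=k(x)|x|^{-1}dx$, where $k(x)=\Lambda((x,\infty))$ and $k(-x)=\Lambda((-\infty,-x))$ for $x>0$. For $0<x<1$ put
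\[
K(x):=k(x)+k(-x),\qquad b(x):=\gamma-\int_x^1(k(y)-k(-y))\,dy .
\]
If $\int_0^1K(x)dx<\infty$, then $b(0+)$ is the drift of $\mu$. The next corollary includes all stable laws. It overlaps with the special cases in \cite{sy00,ya00a,ya00b}, and is stated to show how the test is evaluated.

\begin{cor}\label{cor:line}
Let $d=1$ and let $\mu$ be two-sided.

{\rm(i)} If $A>0$, or if $A=0$, $\int_0^1K(x)dx<\infty$ and $b(0+)\ne0$, then $J$ is bounded and $\{X(t)\}$ is recurrent.

{\rm(ii)} Let $A=0$ and let $K$ be regularly varying at $0$ with index $-\alpha\in(-2,0)$. Fix $a\in(0,1)$ with $K(a)>0$. Then $\{X(t)\}$ is recurrent if and only if
\[
\int_0^a\Big(1+\int_\ep^a\frac{K(x)\,dx}{x^2K(x)^2+b(x)^2}\Big)^{-1}\frac{d\ep}\ep=\infty .
\]
\end{cor}

\begin{ex}\label{ex:line}
Let $A=0$ and $k(\pm x)=c_\pm x^{-1}(\log(1/x))^{-p}$ for small $x>0$, where $c_\pm>0$ and $p\in\R$. If $p>1$, assume that the drift is $0$. For symmetric $\mu$ the process is recurrent if and only if $p\le0$. For $c_+\ne c_-$ it is recurrent if and only if $p\le2$. So a driftless pure jump process of bounded variation can be recurrent, namely when $c_+\ne c_-$ and $1<p\le2$.
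\end{ex}

\section{Results on sojourn times and small balls}

Define
\begin{gather*}
G(\ep):=\int_1^2P(|X(t)-X(1)|\le\ep)\,dt,\qquad V(r):=r^dG(1/r),\\
F(\ep):=P(|X(t)|<\ep\text{ for some }t\in[1,2)).
\end{gather*}
The next theorem is the key result. Its proof is postponed to Sect.~5.

\begin{thm}\label{th:key}
There is $\kappa\ge1$ such that $J(r)\lesssim V(r)\lesssim J(r^\kappa)$ for $r\ge e$.
\end{thm}

The power $\kappa$ does no harm, since \eqref{eq:test} is unchanged when $J(r)$ is replaced by $J(r^\kappa)$.

\begin{lem}\label{lem:basic}
{\rm(i)} $|\Psi(z+w)-\Psi(z)-\Psi(w)|\le2(\re\Psi(z)\re\Psi(w))^{1/2}$. In particular, $(\re\Psi)^{1/2}$ is subadditive.

{\rm(ii)} For $a\ge1$ we have $Q(z)\le Q(az)\le a^2Q(z)$ and $\theta(z)\le\theta(az)\le a\theta(z)$. Moreover, $\re\Psi\le2Q$, $\theta\le1+Q$ and $\theta(z)\lesssim1+|z|^{2/3}$.

{\rm(iii)} There is an absolute constant $c>0$ such that, for $\xi\in S^{d-1}$, $w\ge0$ and $h>0$,
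\[
\frac1h\int_w^{w+h}\re\Psi(\rho\xi)\,d\rho\ge cQ(h\xi).
\]
\end{lem}

\begin{proof}
The difference in (i) equals $2\la z,Aw\ra-\int(1-e^{i\la z,y\ra})(1-e^{i\la w,y\ra})\Lambda(dy)$, and the Schwarz inequality applies. Assertion (ii) follows from the definitions and $Q(z)\lesssim1+|z|^2$. For (iii), the mean of $\rho^2$ over $[w,w+h]$ is at least $h^2/3$. The mean of $1-\cos(\rho u)$ is at least $1-|\sin(hu/2)/(hu/2)|\ge c(1\wedge h^2u^2)$.
\end{proof}

The space-time process $(t,X(t))$ is a Feller process. Hence $\{X(t)\}$ is strong Markov and quasi-left-continuous. Bounding hitting probabilities by quotients of sojourn times, as in the next lemma, is a standard device for L\'evy processes; see, for example, \cite{kh97}.

\begin{lem}\label{lem:hit}
{\rm(i)} For $x\in\R^d$, $\ep>0$ and $a\ge1$,
\[
\int_1^2P(|X(t)-X(1)-x|\le a\ep)\,dt\lesssim a^dG(\ep).
\]

{\rm(ii)} For $\ep>0$ we have $\mu(B_{\ep/3})/G(\ep)\lesssim F(\ep)\lesssim\mu(B_{3\ep})/G(\ep)$.
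\end{lem}

\begin{proof}
By selfsimilarity,
\begin{equation}\label{eq:scale}
E\int_s^{2s}1_{\{|X(t)-X(s)|\le\ep\}}dt=sG(\ep/s).
\end{equation}
Take an open ball of radius $\ep/2$. Restart the process at the first $t\ge1$ at which $X(t)-X(1)$ enters this ball. By \eqref{eq:scale}, the mean time spent in the ball during $[1,2]$ is at most $2G(\ep)$. A covering argument gives (i).

Now restart at $\tau=\inf\{t\ge1:|X(t)|<\ep\}$. We have $F(\ep)=P(\tau<2)$, and $|X(\tau)|\le\ep$ on $\{\tau<2\}$. Hence \eqref{eq:scale} yields
\begin{gather*}
\mu(B_{\ep/3})\le E\int_1^21_{\{|X(t)|<\ep\}}dt\le2F(\ep)G(2\ep),\\
F(\ep)G(\ep)\le E\int_1^41_{\{|X(t)|\le3\ep\}}dt\le3\mu(B_{3\ep}).
\end{gather*}
Since $G(2\ep)\lesssim G(\ep)$ by (i), we obtain (ii).
\end{proof}

The following proof uses the classical last visit argument, which was applied to selfsimilar sequences in \cite[Lemma 3.6]{wa14}. It also recovers Theorem A (i).

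\begin{prop}\label{prop:wiener}
The process is transient if $\sum_{n\ge0}F(2^{-n})<\infty$, and recurrent otherwise.
\end{prop}

\begin{proof}
The probability that $|X(t)|<2^k$ for some $t\in[2^n,2^{n+1})$ is $F(2^{k-n})$. So convergence of the series gives transience by the Borel--Cantelli lemma.

Conversely, suppose that the process is transient. Choose an integer $m\ge1$ with $P(|X(t)-X(1)|>2\text{ for all }t\ge2^m)\ge1/2$. By selfsimilarity,
\begin{equation}\label{eq:escape}
P(|X(t)-X(s)|>2s\text{ for all }t\ge2^ms)\ge1/2,\qquad s\ge1.
\end{equation}
Let $E_n$ be the event that $|X(t)|<1$ for some $t\in[2^n,2^{n+1})$, and let $E_n'=E_n\setminus\bigcup_{j>n+m}E_j$. Applying \eqref{eq:escape} at $\inf\{t\ge2^n:|X(t)|<1\}$, we get $P(E_n')\ge P(E_n)/2$. At most $m+1$ of the events $E_n'$ can occur together. Therefore $\sum F(2^{-n})=\sum P(E_n)\le2(m+1)$.

Now let the series diverge. The event $\{|X(t)|\to\infty\}$ is a tail event of the increments, so it has probability $0$. Then $L=\liminf|X(t)|$ is finite a.s. It has the same law as $2L$, so $L=0$ a.s. For $s>0$, the variable $\liminf_t|X(t)-X(s)|$ is independent of $X(s)$ and is at most $|X(s)|$. By Lemma \ref{lem:hit} (ii), $0\in\supp\mu$. Hence this variable is $0$ a.s.
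\end{proof}

We call $\xi\in S^{d-1}$ {\it thin} if $A\xi=0$ and $\Lambda(\{y:\la\xi,y\ra\ne0\})<\infty$. For such $\xi$,
\[
\Psi(\rho\xi)=-i\gamma_\xi\rho+\int(1-e^{i\rho\la\xi,y\ra})\Lambda(dy)
\]
with some $\gamma_\xi\in\R$. On $[1,2]$ the process $\la\xi,X(t)\ra$ then has a Poisson number of jumps, and moves with velocity $\gamma_\xi$ between them.

\begin{lem}\label{lem:upper}
{\rm(i)} For each $\xi\in S^{d-1}$, the law $\mu_\xi$ of $\la\xi,X(1)\ra$ has no atom. If no direction is thin, then $\mu$ has a bounded continuous density.

{\rm(ii)} At least one of the following holds for $0<\ep\le1$: $\mu(B_\ep)\lesssim\ep^d$, or $F(\ep)\lesssim\ep^\delta$ with some $\delta>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic} (iii),
\[
-\log|\widehat\mu(\rho\xi)|=\int_0^\rho\re\Psi(u\xi)\frac{du}u\ge\frac c2\sum_{1\le2^j\le\rho/2}Q(2^j\xi).
\]
Non-degeneracy gives $Q(\xi)>0$. Thus $|\widehat\mu(\rho\xi)|\lesssim\rho^{-\delta}$ for some $\delta\in(0,1)$. Esseen's inequality $\mu_\xi([-\ep,\ep])\lesssim\ep\int_{|\rho|\le1/\ep}|\widehat\mu(\rho\xi)|d\rho$, which also holds for translated intervals, shows that $\mu_\xi$ has no atom and that $\mu_\xi([-\ep,\ep])\lesssim\ep^\delta$. If no direction is thin, then $Q(\rho\xi)\uparrow\infty$ as $\rho\to\infty$, uniformly in $\xi$ by Dini's theorem. In that case $\widehat\mu$ decays faster than every power. This proves (i).

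For (ii) we may assume that a thin direction exists. Suppose first that some thin $\xi$ has $\gamma_\xi=0$. Then $\la\xi,X(t)\ra$ is constant on $[1,2]$ with positive probability, so its function $G$ is bounded below. Lemma \ref{lem:hit} (ii) for this projection gives $F(\ep)\lesssim\mu_\xi([-3\ep,3\ep])\lesssim\ep^\delta$.

Suppose next that $\gamma_\xi\ne0$ for every thin $\xi$, and fix such a $\xi$. Each linear piece of $\la\xi,X(t)\ra$ spends time at most $4\ep/|\gamma_\xi|$ in $[-2\ep,2\ep]$. Hence
\[
\mu_\xi([-\ep,\ep])\le E\int_1^21_{\{|\la\xi,X(t)\ra|\le2\ep\}}dt\lesssim\ep .
\]
This settles $d=1$. Let $d=2$ and let $\eta\perp\xi$ be a unit vector. If $\eta$ were thin, all directions would be thin and the linear form $\zeta\mapsto\gamma_\zeta$ would vanish in one of them. So $\eta$ is not thin. Write $\mu=\mu'*\mu''$, where $\mu''$ is the selfdecomposable law on the line $\R\eta$ given by $A$ and the restriction of $\Lambda$ to that line. The remaining part of $\Lambda$ is finite. So (i) shows that $\mu''$ has a bounded density on the line. Therefore $\mu(B_\ep)\lesssim\ep\,\mu_\xi([-\ep,\ep])\lesssim\ep^2$.
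\end{proof}

The description of the support in the next proof follows the ideas of Tortrat \cite{to88} and Simon \cite{si01}.

\begin{lem}\label{lem:lower}
In each of the following cases, $\mu$ is two-sided and $\mu(B_\ep)\gtrsim\ep^d$ for $0<\ep\le1$.

{\rm(i)} $d=1$ and $\mu$ is two-sided.

{\rm(ii)} $d=2$ and every $\xi\in S^1$ satisfies $A\xi\ne0$ or $\int_{|x|\le1}|\la\xi,x\ra|\nu(dx)=\infty$.
\end{lem}

\begin{proof}
Selfdecomposable laws on $\R$ are unimodal by Yamazato's theorem \cite{yz78}. A two-sided unimodal law without atoms has a density which is bounded below near $0$. This gives (i).

Assume (ii). We claim that $\mathcal S:=\supp\mu$ is $\R^2$. Let $\Gamma$ be the closed convex cone generated by $\supp\nu$ and the range of $A$. Splitting off a Gaussian or compound Poisson factor of $\mu$, we see that $\mathcal S+x\subset\mathcal S$ whenever $x$ is in the range of $A$ or in $\supp\nu$. By \eqref{eq:Lambda}, $\supp\nu$ contains $ux$ for $0<u\le1$ together with $x$. Hence $\mathcal S+\Gamma\subset\mathcal S$.

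Put $b_\delta=\gamma-\int_{\delta<|x|\le1}x\,\nu(dx)$. The variable $X(1)-b_\delta$ is a sum of three independent variables: a centered Gaussian one, a compound Poisson one, and a centered one whose variance tends to $0$ with $\delta$. Thus the distance from $b_\delta$ to $\mathcal S$ tends to $0$. The convex sets $b_\delta+\Gamma$ increase as $\delta\downarrow0$. It follows that their union is a convex subset of the closed set $\mathcal S$. If $\mathcal S\ne\R^2$, then some $\la\xi,\cdot\ra$ with $\xi\in S^1$ is bounded below on this union. Then $\la\xi,\cdot\ra\ge0$ on $\Gamma$ and $\la\xi,b_\delta\ra$ is bounded below. This means $A\xi=0$ and $\int_{|x|\le1}|\la\xi,x\ra|\nu(dx)<\infty$, contrary to (ii). The claim is proved.

Since $\int_{|x|\le1}|\la\xi,x\ra|\nu(dx)\le\Lambda(\{y:\la\xi,y\ra\ne0\})$, no direction is thin. The convolution square root $\mu_1$ of $\mu$ is selfdecomposable and also satisfies (ii). So it has full support and a bounded continuous density $p_1$. The density $\int p_1(x-y)\mu_1(dy)$ of $\mu$ is therefore continuous and everywhere positive.
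\end{proof}

\section{Proof of the results}

We begin by evaluating the test in the plane.

\begin{prop}\label{prop:plane}
For $d=2$, conditions \eqref{eq:test} and \eqref{eq:det} are equivalent.
\end{prop}

\begin{proof}
Put $\Sigma_0(\ep)=A+\int_{|y|\le\ep}yy^\top\Lambda(dy)$ and $D(\ep)=\sqrt{\det\Sigma_0(\ep)}$. By \eqref{eq:Lambda},
\[
\Sigma(\ep)=A+\frac12\int yy^\top\Big(1\wedge\frac{\ep^2}{|y|^2}\Big)\Lambda(dy).
\]
So $\frac12\Sigma_0(\ep)\le\Sigma(\ep)\le\Sigma_0(\sqrt\ep)+C\ep\,\mathrm{Id}$ for $\ep\le1$, in the order of symmetric matrices. Hence $\frac12D(\ep)\le\sqrt{\det\Sigma(\ep)}\le D(\sqrt\ep)+C'\sqrt\ep$, and \eqref{eq:det} is equivalent to
\begin{equation}\label{eq:sumD}
\sum_{n\ge1}D(e^{-n})/n=\infty .
\end{equation}
Splitting the integral in \eqref{eq:Psi} according to the size of $|y|$, we obtain
\begin{align}
\re\Psi(z)&\ge\tfrac13\la z,\Sigma_0(1/r)z\ra\quad\text{for }|z|\le r,\label{eq:low}\\
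\theta(z)+|\Psi(z)|&\le\la z,\Sigma_0(\delta)z\ra+C(1+|z|)/\delta\quad\text{for }0<\delta\le1.\label{eq:up}
\end{align}
In \eqref{eq:up} we used $\theta(z)\lesssim1+|z|$ and $\int_{\delta<|y|\le1}|y|\Lambda(dy)\lesssim1/\delta$.

By \eqref{eq:low} and a linear change of variables,
\[
J(e^n)\le\int_{|z|\le e^n}\frac{dz}{1+\frac13\la z,\Sigma_0(e^{-n})z\ra}\lesssim\frac n{D(e^{-n})}.
\]
Thus \eqref{eq:sumD} implies \eqref{eq:test}. For the converse it suffices to prove that, for large $n$,
\begin{equation}\label{eq:Jlow}
J(e^{6\kappa n})\gtrsim\min\{n^2,\,n/D(e^{-n})\}.
\end{equation}
Let $\lambda_n$ be the smaller eigenvalue of $\Sigma_0(e^{-3n})$.

{\it Case $\lambda_n\ge n^{-4}$.} Fix $\xi\in S^1$ and put $q(u)=\la\xi,\Sigma_0(e^{-u})\xi\ra$. This function is decreasing, and $n^{-4}\le q\le C$ on $[0,3n]$. Let $w=4\log n\le n$ and $2n\le u\le3n$. Use \eqref{eq:low} with $r=e^u$ and \eqref{eq:up} with $\delta=e^{w-u}$. At $z=e^u\xi$ they give $\re\Psi\gtrsim e^{2u}q(u)$ and $|\theta+\Psi|\lesssim e^{2u}q(u-w)$. Since $q(u-w)\le q(n)$, we get
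\[
\int_{2n}^{3n}\re\frac{e^{2u}}{\theta(e^u\xi)+\Psi(e^u\xi)}\,du\gtrsim\frac1{q(n)}\int_{2n}^{3n}\frac{q(u)}{q(u-w)}\,du .
\]
By Jensen's inequality, the last integral is at least
\[
n\exp\Big(\frac1n\int_{3n-w}^{3n}\log q-\frac1n\int_{2n-w}^{2n}\log q\Big)\ge n(Cn^4)^{-w/n}\ge\frac n2 .
\]
Now $\int_{S^1}\la\xi,\Sigma_0(e^{-n})\xi\ra^{-1}d\xi=2\pi/D(e^{-n})$. Hence $J(e^{3n})\gtrsim n/D(e^{-n})$.

{\it Case $\lambda_n<n^{-4}$.} Let $e_1,e_2$ be orthonormal eigenvectors of $\Sigma_0(e^{-3n})$, with $e_1$ belonging to $\lambda_n$. Put $r=e^{6n}$. By \eqref{eq:up} with $\delta=e^{-3n}$, we have $|\Psi|\lesssim r^2n^{-4}$ on the segments $\{\rho e_1:|\rho|\le2r\}$ and $\{\rho e_2:|\rho|\le2r/n^2\}$. Let $t_0=cn^4/r^2$ with a small constant $c$, and let $1\le t\le1+t_0$. By \eqref{eq:incr}, the characteristic function of $X(t)-X(1)$ is within $1/10$ of $1$ on the two segments of half these lengths. Apply the inequality $P(|W|>2/u)\le u^{-1}\int_{-u}^u(1-E\cos\rho W)d\rho$ to both coordinates. With probability at least $3/5$, the vector $X(t)-X(1)$ then lies in the rectangle with half-sides $2/r$ and $2n^2/r$. This rectangle is covered by $O(n^2)$ balls of radius $1/r$. Lemma \ref{lem:hit} (i) gives $t_0\lesssim n^2G(1/r)$, that is, $V(r)\gtrsim n^2$. By Theorem \ref{th:key}, $J(r^\kappa)\gtrsim n^2$.

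The two cases prove \eqref{eq:Jlow}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:plane}]
Let $d=2$ and assume \eqref{eq:test}, so that \eqref{eq:det} holds. If some $\xi$ had $A\xi=0$ and $\int_{|x|\le1}|\la\xi,x\ra|\nu(dx)<\infty$, then $\la\xi,\Sigma(\ep)\xi\ra\lesssim\ep$. This would give $\det\Sigma(\ep)\lesssim\ep$, contradicting \eqref{eq:det}. So Lemma \ref{lem:lower} (ii) applies, and in particular $\mu$ is two-sided.

Let $d=1$ or $2$, let $\mu$ be two-sided, and assume \eqref{eq:test}. Lemmas \ref{lem:lower} and \ref{lem:hit} and Theorem \ref{th:key} give, for small $\ep$,
\begin{equation}\label{eq:Flow}
F(\ep)\gtrsim1/V(1/\ep)\gtrsim1/J(\ep^{-\kappa}).
\end{equation}
Hence $\sum F(2^{-n})=\infty$, and the process is recurrent by Proposition \ref{prop:wiener}.

For arbitrary $\mu$, Lemmas \ref{lem:upper} and \ref{lem:hit} and Theorem \ref{th:key} give, for some $\delta>0$ and small $\ep$,
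\begin{equation}\label{eq:Fup}
F(\ep)\lesssim\ep^\delta+1/J(1/\ep).
\end{equation}
So if \eqref{eq:test} fails, then $\sum F(2^{-n})<\infty$ and the process is transient.

Finally, suppose that $\mu$ is not two-sided. By Lemma \ref{lem:upper} (i), there is $\xi$ with $\la\xi,X(1)\ra>0$ a.s. Let $a\ge0$ be the left end of $\supp\mu_\xi$. Left ends of supports add under convolution, so $\la\xi,X(t)-X(s)\ra\ge(t-s)a\ge0$ a.s.\ for $s\le t$. Thus $\la\xi,X(t)\ra$ is increasing. It has the law of $t\la\xi,X(1)\ra$, and hence tends to infinity a.s.

This proves Theorem \ref{th:main}. Theorem \ref{th:plane} follows from it and Proposition \ref{prop:plane}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane} and Example \ref{ex:plane}]
Assertion (i) follows from $\Sigma(\ep)\ge A$. For (ii), note that $2\sqrt{\det\Sigma(\ep)}\le\operatorname{tr}\Sigma(\ep)=\int_{|x|\le\ep}|x|^2\nu(dx)$. The two sides are comparable when the eigenvalues are. Insert the trace in \eqref{eq:det} and use Fubini's theorem. In the example, $\Sigma(\ep)$ is diagonal. Its entries are of order $(\log\log(1/\ep))^{1-p_j}$, or constant for a Gaussian coordinate.
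\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
Under the assumption of (i), Lemma \ref{lem:basic} (ii) gives $\theta+\re\Psi\asymp1+\re\Psi$. So the integrands of $J$ and $J_0$ are comparable.

For (ii), let $N_0=N_1=2$, and for $k\ge1$ define
\[
M_k=N_kN_{k-1}^2,\qquad N_{k+1}=e^{M_k},\qquad c_k=N_{k-1}^{-4},\qquad n_k=c_kN_k^2 .
\]
Note that $N_{k-1}\le\log N_k$ for $k\ge2$. Since $\sum c_k<\infty$, the function
\[
\Psi(z)=|z|^\beta+\sum_{k\ge1}n_k\big(1-\cos(z/N_k)\big)
\]
has the form \eqref{eq:Psi} with a symmetric $\Lambda$ of finite logarithmic moment. It defines a symmetric selfdecomposable $\mu$.

Let $N_k\le z\le N_{k+1}$. Then $\Psi(z)\ge c_{k+1}z^2/3$. From $Q(w)\ge n_k\wedge c_kw^2$ and \eqref{eq:theta} we get $\theta(z)\ge n_k\wedge(c_kz^2)^{1/3}$. The two terms in this minimum are equal at $z=n_kN_k$. Therefore
\begin{align*}
\int_{N_k}^{N_{k+1}}\frac{dz}{\theta+\Psi}&\le\int_0^{n_kN_k}\frac{dz}{(c_kz^2)^{1/3}}+\int_0^\infty\frac{dz}{n_k+c_{k+1}z^2/3}\\
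&\lesssim N_k+(n_kc_{k+1})^{-1/2}\lesssim M_k .
\end{align*}
Hence $J(N_{k+1})\lesssim M_k$, and $\int_{N_k}^{N_{k+1}}(rJ(r))^{-1}dr\gtrsim(M_k-M_{k-1})/M_k\ge1/2$ for $k\ge2$. By Theorem \ref{th:main}, the process is recurrent.

Since $\beta<2/3$, we can choose $a,a'$ with $2<4/(2-\beta)<a<a'<3$. Let $k$ be large and $N=N_k$. For an integer $j\in[N^{a-1},N^{a'-1}]$, consider
\[
z=2\pi jN+y,\qquad|y|\le j/(N\sqrt{c_k}).
\]
Here $|y|\le N$. So these intervals are disjoint and lie in $[N^a,N^3]$, and $z\asymp jN$. On the $j$th interval,
\[
1+\Psi(z)\lesssim z^\beta+N_{k-1}^2+c_ky^2+z^2N^{-4}\lesssim j^2/N^2 .
\]
Indeed, $z^{2-\beta}\ge N^4$ and $N_{k-1}\le\log N\le j/N$. The interval thus contributes at least a constant times $N/(j\sqrt{c_k})=M_k/j$ to $J_0$. Summing over $j$, we obtain $J_0(N_k^3)\gtrsim M_k\log N_k$. Consequently
\[
\int_{N_k^3}^{N_{k+1}^3}\frac{dr}{rJ_0(r)}\lesssim\frac1{\log N_k},
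\]
and the right side is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:point}]
If $\mu$ is not two-sided, then one of $\pm X(t)$ is increasing and a.s.\ positive at each $t>0$, as shown above. If $J$ is unbounded, then $F(0+)=0$ by \eqref{eq:Fup}. In both cases there is a.s.\ no zero in $(0,\infty)$, by selfsimilarity.

Let $\mu$ be two-sided and $J$ bounded. By \eqref{eq:Flow}, $c:=F(0+)>0$. With probability $c$, all the increasing stopping times $\inf\{t\ge1:|X(t)|<1/n\}$ are less than $2$. By quasi-left-continuity, $X$ then vanishes at their limit. So each interval $[2^n,2^{n+1}]$ contains a zero with probability at least $c$, and the zero set is unbounded with probability at least $c$. The path is a function of the i.i.d.\ blocks $\{2^{-n}(X(2^nt)-X(2^n)):1\le t\le2\}$, $n\in\mathbb Z$. Unboundedness of the zero set is invariant under their shift, and hence has probability $1$.
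\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line} and Example \ref{ex:line}]
If $A>0$, the integrand of $J$ is at most $1/(1+Az^2)$. In the second case of (i), $\im\Psi(z)\sim-b(0+)z$. So the integrand is $O((1+Q(z))z^{-2})$ at infinity. This is integrable because $\int(1\wedge|y|)\Lambda(dy)=\int_0^1K(x)dx<\infty$.

In (ii), let $z$ be large. Karamata's theorem gives $Q(z)=2z^2\int_0^{1/z}xK(x)dx\asymp K(1/z)$. Also
\[
\re\Psi(z)\ge\tfrac1{12}\big(K(1/(2z))-K(1/z)\big)\gtrsim K(1/z).
\]
Hence $\theta(z)+\re\Psi(z)\asymp K(1/z)$. Replacing $y/(1\vee|y|)$ in \eqref{eq:Psi} by $y/(1\vee|zy|)$, we find $\Psi(z)=-izb(1/z)+O(Q(z))$. The substitution $x=1/z$ now shows that $J(1/\ep)$ is comparable to the expression in parentheses in (ii).

In the example put $u=\log(1/x)$, so that $K(x)|dx|\asymp u^{-p}du$. In the symmetric case $b=0$, and $J(r)\asymp\int_1^{\log r}u^pdu$. Let $c_+\ne c_-$. Then $|b(x)|\asymp u^{1-p}$ for $p\ne1$ and $|b(x)|\asymp\log u$ for $p=1$. So $J$ is bounded for $p\le1$, and $J(r)\asymp(\log r)^{p-1}$ for $p>1$.
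\end{proof}

\section{Proof of Theorem \ref{th:key}}

For a L\'evy process, the Fourier transform of the resolvent measure is $1/(1+\Psi)$. Here it is replaced by a function $R$ that solves a differential equation along each ray. We first express $V$ by a positive quadratic functional of $R$. Then we estimate $R$ on short intervals adapted to $\theta+\re\Psi$.

Let $U(dx)=\int_1^\infty P(X(t)-X(1)\in dx)\,t^{-2}dt$. This is a probability measure. Let $R$ be its characteristic function. By \eqref{eq:incr}, for $\xi\in S^{d-1}$ and $v\in\R$,
\[
R(e^v\xi)=\int_v^\infty\exp\Big(-\int_v^{v'}(1+\Psi(e^u\xi))\,du\Big)dv'.
\]
Hence $|R|\le1$ and, along each ray $z=e^v\xi$,
\begin{equation}\label{eq:ode}
\partial_vR=(1+\Psi)R-1 .
\end{equation}
Put $S=1+\re\Psi$ and $I(r)=\int_{|z|\le r}S(z)|R(z)|^2dz$.

\begin{lem}\label{lem:energy}
There is $a_0\ge1$ such that $I(r)\lesssim V(r)\lesssim I(a_0r)$ for $r>0$.
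\end{lem}

\begin{proof}
Clearly $U(B_\ep)\ge G(\ep)/4$. On $[2^k,2^{k+1}]$, condition on $X(2^k)-X(1)$, rescale, and apply Lemma \ref{lem:hit} (i). Summing over $k\ge0$ gives $U(B_{a\ep})\lesssim a^dG(\ep)$ for $a\ge1$. Hence $\int e^{-r|x|}U(dx)\asymp G(1/r)$. Let $w(z)=(1+|z|^2/r^2)^{-(d+1)/2}$. The Fourier transform of $w$ is a constant times $r^de^{-r|x|}$, so
\[
V(r)\asymp\int w(z)\re R(z)\,dz .
\]
By \eqref{eq:ode}, $\re R=S|R|^2-\frac12\partial_v|R|^2$. Integrate by parts along the rays, where $dz=e^{dv}dv\,d\xi$. The boundary terms vanish, since $we^{dv}\to0$ at both ends. Thus
\[
\int w\re R\,dz=\int\Big(S+\frac d2+\frac{\partial_vw}{2w}\Big)w|R|^2dz .
\]
As $-(d+1)\le\partial_vw/w\le0$ and $S\ge1$, the factor in parentheses lies between $S/2$ and $2S$. Therefore $V(r)\asymp\int wS|R|^2dz$, and $I(r)\lesssim V(r)$ follows. Since $V(\lambda r)\le\lambda^dV(r)$ for $\lambda\ge1$, we also have, for $a\ge1$,
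\[
V(r)\lesssim I(ar)+\sum_{k\ge0}(2^ka)^{-d-1}I(2^{k+1}ar)\lesssim I(ar)+a^{-1}V(r).
\]
The constants do not depend on $a$. Take $a$ large.
\end{proof}

Now fix $\xi\in S^{d-1}$. For real $\rho$, we write $\Psi(\rho)$ for $\Psi(\rho\xi)$, and likewise for $Q,\theta,S,R$. Put $m=\theta+\re\Psi$. No constant below depends on $\xi$.

\begin{lem}\label{lem:cell}
Let $z>0$, $\ell=1/m(z)$, and $z(x)=ze^{\ell x}$ for $-2\le x\le3$. The following hold with absolute constants.

{\rm(i)} $m(z(x))\asymp m(z)$.

{\rm(ii)} There is $b\in\R$, independent of $x$, such that
\[
|\Psi(z(x))-\Psi(z)+ib(z(x)-z)|\lesssim m(z).
\]

{\rm(iii)} $\int_TS(z(x))\,dx\gtrsim m(z)$ for each interval $T\subset[-2,3]$ of length $1/2$.
\end{lem}

\begin{proof}
Let $h_0=z/\theta(z)$, so that $Q(h_0)\le\theta(z)$. Choose $b\in\R$ such that, for all real $h$,
\[
\Psi(h)+ibh=\la\xi,A\xi\ra h^2+\int\big(1-e^{ih\la\xi,y\ra}+ih\la\xi,y\ra1_{\{h_0|\la\xi,y\ra|\le1\}}\big)\Lambda(dy).
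\]
For $h=z(x)-z$ we have $|h|\le3e^3\ell z\le3e^3h_0$. Hence $|\Psi(h)+ibh|\lesssim Q(h_0)\le\theta(z)$, and in particular $\re\Psi(h)\lesssim\theta(z)$. Lemma \ref{lem:basic} (i) now gives (ii). It also gives
\[
|(\re\Psi(z(x)))^{1/2}-(\re\Psi(z))^{1/2}|\lesssim\theta(z)^{1/2}.
\]
Together with $\theta(z(x))\asymp\theta(z)$, this proves (i).

For (iii), let $[w,w+h]$ be the image of $T$ under $x\mapsto z(x)$. By (i), $h\asymp w/m(w)$. Let $a$ be the mean of $\re\Psi$ over $[w,w+h]$. The integral in (iii) is comparable to $1+a$, so we must show $m(w)\lesssim1+a$. Lemma \ref{lem:basic} (iii) gives $Q(h)\lesssim a$. For $\rho\in[w,w+h]$ we have $\re\Psi(w)\le2\re\Psi(\rho)+4Q(h)$, and averaging yields $\re\Psi(w)\lesssim a$. This is enough if $\theta(w)\le\re\Psi(w)$. Otherwise $h\asymp w/\theta(w)$, and $m(w)\le2\theta(w)\lesssim1+Q(h)\lesssim1+a$ by \eqref{eq:theta}.
\end{proof}

We need van der Corput's lemma \cite[Chapter VIII, Sect.~1.2]{st93} in the following form. Let $\Phi$ be real and smooth on an interval $T$, with $\Phi'$ monotone, and let $g\in C^1(T)$. Then
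\begin{equation}\label{eq:vdc}
\Big|\int_Tge^{-i\Phi}\Big|\le C\Big(\sup_T|g|+\int_T|g'|\Big)\min\Big\{\frac1{\min_T|\Phi'|},\frac1{\min_T|\Phi''|^{1/2}}\Big\}
\end{equation}
with an absolute constant $C$.

\begin{lem}\label{lem:model}
Let $0<\ell\le1$ and $\omega(x)=\omega_0+\omega_1(e^{\ell x}-1)/\ell$ with real $\omega_0,\omega_1$. Let $q$ be a continuous complex function on $[-2,3]$ with $|q|\le C_0$. Suppose that $s:=\re q\ge0$ and that $\int_Ts\ge c_0>0$ for every subinterval $T$ of length $1/2$. If $y'=(q+i\omega)y-1$ on $[-2,3]$, then
\begin{gather}
|y(x)|\le e^{-\int_x^1s}|y(1)|+C\Big(\int_{-2}^3\frac{dt}{1+\omega(t)^2}\Big)^{1/2},\qquad0\le x\le1,\label{eq:modelup}\\
\int_{-2}^3s|y|^2dx\ge c\int_0^1\frac{dx}{1+\omega(x)^2}.\label{eq:modellow}
\end{gather}
The constants $C,c>0$ depend only on $C_0$ and $c_0$.
\end{lem}

\begin{proof}
Put $\Omega=|\omega_1|$ and $\omega_*=\min_{[0,1]}|\omega|$. On $[-2,3]$ the function $\omega$ is monotone, $|\omega'|\asymp\Omega$ and $|\omega''|\lesssim\Omega$. For $0\le x\le1$,
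\[
y(x)=e^{-\int_x^1(q+i\omega)}y(1)+\int_x^1e^{-\int_x^t(q+i\omega)}dt .
\]
The last integral is at most $1$ in modulus. By \eqref{eq:vdc} with $g(t)=e^{-\int_x^tq}$, it is
\begin{equation}\label{eq:local}
O\big(\min\{(1+\omega_*)^{-1},\Omega^{-1/2}\}\big).
\end{equation}
Let $L_0$ be a large constant, to be fixed in the second case.

{\it Case $\Omega\le L_0(1+\omega_*)$.} Here $|\omega|\lesssim1+\omega_*$ on $[-2,3]$, so \eqref{eq:local} gives \eqref{eq:modelup}. Let $M=1+\max_{[0,1]}|q+i\omega|\lesssim1+\omega_*$. Divide $[0,1]$ into at most $9M$ intervals of length at most $1/(8M)$, and let $0<\eta\le1/8$. Suppose that $|y|\le\eta/M$ at some point of one of these intervals. Gronwall's inequality gives $|y|\le1/(2M)$ on that interval, and so $\re y'\le-1/2$ there. The part of the interval where $|y|\le\eta/M$ thus has measure at most $4\eta/M$. Altogether, the set $\{x\in[0,1]:|y(x)|\le\eta/M\}$ has measure at most $36\eta$. Choose $\eta$ with $36\eta C_0\le c_0$. Since $\int_0^1s\ge2c_0$, we obtain
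\[
\int_0^1s|y|^2dx\ge c_0\eta^2/M^2\gtrsim(1+\omega_*^2)^{-1}.
\]
This implies \eqref{eq:modellow}.

{\it Case $\Omega>L_0(1+\omega_*)$.} If $L_0\ge2e^2$, then $\omega$ has a zero $x_0\in[-1/2,3/2]$. We have $|\omega(x)|\asymp\Omega|x-x_0|$, and hence $\int_{-2}^3(1+\omega^2)^{-1}dx\asymp1/\Omega$. Again \eqref{eq:local} gives \eqref{eq:modelup}.

Put $\Pi(x)=\int_{x_0}^x(q+i\omega)$ and $\Omega_0=|\omega'(x_0)|\asymp\Omega$. Take any points
\[
x_-\in T_-:=[x_0-1,x_0-\tfrac12],\qquad x_+\in T_+:=[x_0+\tfrac12,x_0+1].
\]
The equation gives
\begin{equation}\label{eq:jump}
(ye^{-\Pi})(x_-)-(ye^{-\Pi})(x_+)=\int_{x_-}^{x_+}e^{-\Pi}dx .
\end{equation}
Let $L>1$, with $L\Omega_0^{-1/2}<1/2$. Where $|x-x_0|\ge L\Omega_0^{-1/2}$ we have $|\omega|\gtrsim L\Omega_0^{1/2}$, and we use \eqref{eq:vdc}. On the remaining interval put $x=x_0+u\Omega_0^{-1/2}$. There $\Pi=\pm iu^2/2+O(L^3\Omega_0^{-1/2})$. Thus
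\[
\Omega_0^{1/2}\int_{x_-}^{x_+}e^{-\Pi}dx=\int_{-L}^Le^{\mp iu^2/2}du+O(L^{-1})+O(L^4\Omega_0^{-1/2}).
\]
The modulus of the Fresnel integral tends to $\sqrt{2\pi}>2$ as $L\to\infty$. Fix $L$, and then $L_0$, so large that the left side has modulus at least $2$. By \eqref{eq:jump}, $|ye^{-\Pi}|\ge\Omega_0^{-1/2}$ holds throughout at least one of $T_-$ and $T_+$. Since $|e^{-\Pi}|\asymp1$ and $\int_{T_\pm}s\ge c_0$, we get $\int_{-2}^3s|y|^2dx\gtrsim1/\Omega$. This proves \eqref{eq:modellow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
On the fixed ray, put $v_0=0$, $\ell_j=1/m(e^{v_j})\le1$ and $v_{j+1}=v_j+\ell_j$. Since $m$ is locally bounded, $v_j\to\infty$. Let
\[
\Delta_j=[v_j,v_{j+1}],\qquad\Delta_j^*=[v_j-2\ell_j,v_j+3\ell_j].
\]
If $v\in\Delta_j^*$, then $\ell_j\asymp1/m(e^v)$ by Lemma \ref{lem:cell} (i), and $\Delta_j$ lies within distance $3\ell_j$ of $v$. So each point belongs to a bounded number of the $\Delta_j^*$. Write
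\[
f(v)=\re\frac1{\theta(e^v)+\Psi(e^v)},\qquad\sigma_j=\int_{\Delta_j^*}f(v)\,dv .
\]

Fix $j$, and use Lemma \ref{lem:cell} with $z=e^{v_j}$ and $\ell=\ell_j$. Set
\begin{gather*}
y(x)=R(z(x))/\ell,\qquad\omega(x)=\ell\big(\im\Psi(z)-b(z(x)-z)\big),\\
q(x)=\ell\big(1+\Psi(z(x))\big)-i\omega(x).
\end{gather*}
By \eqref{eq:ode} and Lemma \ref{lem:cell}, the hypotheses of Lemma \ref{lem:model} hold with absolute constants, and $s(x)=\ell S(z(x))$. Moreover, $f=m/(m^2+(\im\Psi)^2)$ gives
\[
f(v_j+\ell x)\asymp\ell/(1+\omega(x)^2).
\]
In the variable $v$, the conclusions of Lemma \ref{lem:model} become
\begin{gather}
\int_{\Delta_j}f\,dv\lesssim\int_{\Delta_j^*}S(e^v)|R(e^v)|^2dv,\label{eq:cell1}\\
|R(e^{v_j})|\le e^{-c}|R(e^{v_{j+1}})|+C\sigma_j^{1/2},\qquad
\sup_{v\in\Delta_j}|R(e^v)|\le|R(e^{v_{j+1}})|+C\sigma_j^{1/2},\label{eq:cell2}
\end{gather}
with absolute constants $c,C>0$. We also have $\int_{\Delta_j}S(e^v)dv\lesssim1$.

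Let $r=e^u$ with $u\ge1$. Multiply \eqref{eq:cell1} by $e^{dv_j}$, sum over $v_j\le u$, and integrate over $\xi$. The ball $|z|\le1$ contributes finite positive constants to $I$ and $J$. Hence
\begin{equation}\label{eq:final1}
J(r)\lesssim I(e^3r).
\end{equation}

For the opposite bound, let $\kappa_0=1+1/c$, and let $p$ be the first index with $v_p\ge\kappa_0u$. Let $v_j\le u$. Iterating \eqref{eq:cell2} up to $p$, and using $|R|\le1$ and the Schwarz inequality, we get
\[
\sup_{v\in\Delta_j}|R(e^v)|^2\lesssim\sum_{k=j}^{p-1}e^{-c(k-j)}\sigma_k+e^{-2c(p-j)}.
\]
Here $p-j\ge v_p-v_j\ge u/c$, and $e^{dv_j}\le e^{dv_k}$ for $k\ge j$. Multiply by $e^{dv_j}$ and sum over $j$. Since $d\le2$,
\[
\int_0^uS(e^v)|R(e^v)|^2e^{dv}dv\lesssim\sum_{k<p}e^{dv_k}\sigma_k+e^{(d-2)u}\lesssim\int_{-2}^{\kappa_0u+3}f(v)e^{dv}dv+1 .
\]
Integration over $\xi$ yields
\begin{equation}\label{eq:final2}
I(r)\lesssim J(e^3r^{\kappa_0}).
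\end{equation}

By \eqref{eq:final1} and Lemma \ref{lem:energy}, $J(r)\lesssim V(e^3r)\le e^{3d}V(r)$. By Lemma \ref{lem:energy} and \eqref{eq:final2}, $V(r)\lesssim J(e^3(a_0r)^{\kappa_0})\le J(r^\kappa)$ for all $r\ge e$, provided that $\kappa$ is large enough. The theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br71} J. Bretagnolle. R\'esultats de Kesten sur les processus \`a accroissements ind\'ependants. In {\it S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, 21--36. Springer (1971).

\bibitem{cf51} K. L. Chung and W. H. J. Fuchs. On the distribution of values of sums of random variables. {\it Mem. Amer. Math. Soc.} {\bf 6} (1951).

\bibitem{jpy} M. Jeanblanc, J. Pitman and M. Yor. Self-similar processes with independent increments associated with L\'evy and Bessel processes. {\it Stochastic Process. Appl.} {\bf 100}, 223--231 (2002).

\bibitem{ke69} H. Kesten. Hitting probabilities of single points for processes with stationary independent increments. {\it Mem. Amer. Math. Soc.} {\bf 93} (1969).

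\bibitem{kh97} D. Khoshnevisan. Escape rates for L\'evy processes. {\it Studia Sci. Math. Hungar.} {\bf 33}, 177--183 (1997).

\bibitem{mtu} M. Maejima, T. Takamune and Y. Ueda. The dichotomy of recurrence and transience of semi-L\'evy processes. arXiv:1209.3838 (2012).

\bibitem{ps71} S. C. Port and C. J. Stone. Infinitely divisible processes and their potential theory I, II. {\it Ann. Inst. Fourier} {\bf 21} (2), 157--275 and (4), 179--265 (1971).

\bibitem{sa91} K. Sato. Self-similar processes with independent increments. {\it Probab. Theory Related Fields} {\bf 89}, 285--300 (1991).

\bibitem{sa99} K. Sato. {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press (1999).

\bibitem{sy98} K. Sato and K. Yamamuro. On selfsimilar and semi-selfsimilar processes with independent increments. {\it J. Korean Math. Soc.} {\bf 35}, 207--224 (1998).

\bibitem{sy00} K. Sato and K. Yamamuro. Recurrence-transience for self-similar additive processes associated with stable distributions. {\it Acta Appl. Math.} {\bf 63}, 375--384 (2000).

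\bibitem{si01} T. Simon. Sur les petites d\'eviations d'un processus de L\'evy. {\it Potential Anal.} {\bf 14}, 155--173 (2001).

\bibitem{st93} E. M. Stein. {\it Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press (1993).

\bibitem{to88} A. Tortrat. Le support des lois ind\'efiniment divisibles dans un espace vectoriel localement convexe. {\it Math. Z.} {\bf 197}, 231--250 (1988).

\bibitem{wa14} T. Watanabe. Escape rates for multi-dimensional shift selfsimilar additive sequences. arXiv:1403.0696 (2014).

\bibitem{wy10} T. Watanabe and K. Yamamuro. Limsup behaviors of multi-dimensional selfsimilar processes with independent increments. {\it ALEA} {\bf 7}, 79--116 (2010).

\bibitem{ya00a} K. Yamamuro. Transience conditions for self-similar additive processes. {\it J. Math. Soc. Japan} {\bf 52}, 343--362 (2000).

\bibitem{ya00b} K. Yamamuro. On recurrence for self-similar additive processes. {\it Kodai Math. J.} {\bf 23}, 234--241 (2000).

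\bibitem{yz78} M. Yamazato. Unimodality of infinitely divisible distribution functions of class $L$. {\it Ann. Probab.} {\bf 6}, 523--531 (1978).

\end{thebibliography}

\end{document}
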